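\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Pairs of Symmetries and Matroid Algebras]{Pairs of Symmetries and the Positions of Matroid Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Power's classification, by $K_0\op H_1$ and its scales, of the positions of direct sums of matroid algebras and 2-symmetric algebras, and of the associated limits of 4-cycle algebras. The embeddings which arise from an isomorphism are described by pairs of self-adjoint unitaries $s,t$. Composition is the tensor product, the homology map is $\Tr(st)$, and the analysis of irregular factorisations reduces to the identity $st=\pm ts$. The classification of the norm closures is obtained as well, for even systems as well as odd ones.
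\end{abstract}

\maketitle

\section{Introduction}

The union of an increasing sequence of full matrix algebras is called a matroid algebra, and by the work of Dixmier \cite{dix} and Elliott \cite{ell} it is determined by its scaled $K_0$ group. More is needed to determine the position of a subalgebra, that is, its class under the automorphisms of the containing algebra. Power \cite{pow} classified the generic positions
\[
D_1\op D_2\subseteq B
\]
of a sum of two matroid algebras, with index 4, and more generally of a sum of two 2-symmetric algebras. Such a position has the form $A\cap A^*\subseteq B$, where $A$ is a limit of 4-cycle algebras which generates $B$. The invariants are
\medskip

(a) the group $K_0A$, with its scale and its four symmetries,
\smallskip

(b) the limit homology group $H_1A$ of Davidson and Power \cite{dav-pow},
\smallskip

(c) the joint scale in $K_0A\op H_1A$ of Donsig and Power \cite{dp2}.
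\medskip

\noindent
Our purpose is to give a simple and self-contained proof of this classification \cite[Theorems 5.2 and 5.3]{pow} and of its counterpart for C*-algebras \cite[Theorems 6.7 and 6.8]{pow}.

The direct systems themselves were classified, up to regular isomorphism, in \cite{dp2}. The difficulty in passing to their limits is that an isomorphism of limits can be irregular \cite{dp1}, so that (b) and (c) are not obviously invariants. In \cite{pow} each embedding is resolved into sixteen block matrices. A rank count for three consecutive embeddings gives local regularity or the vanishing of homology, and a matching of initial and final projections then leads from local regularity to rigidity. For the closed algebras these steps are repeated with norm estimates, under the assumption that the system is odd. The matching argument was carried over to longer cycles in \cite{dp3}, and the general theory of \cite{pow-afa} refers to \cite{pow} for the analysis of 4-cycle algebras.

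We avoid the block matrices by using the isomorphism before restricting it to finite dimensions. Each $D_i$ is the fixed algebra of a symmetry of a corner of $B$, and uniqueness of the trace forces an isomorphism to respect these two symmetries. An embedding which respects them is given by two self-adjoint unitaries $s,t$ on its multiplicity space, and it is rigid exactly when they commute. If a composition of two such embeddings is rigid then
\[
(st)^2\ot(s't')^2=1,
\]
and so $st=\pm ts$. This is all that one needs to know about factorisations. The same sign appears in the closed algebras, where it allows an exact reduction to the algebraic case. No parity assumption enters, and so we also obtain the even case, which was left open in \cite{pow} and \cite{dp3}.

The use of representations on multiplicity spaces comes from the study of group actions on AF algebras. See Fack and Mar\'echal \cite{fac-mar}, Handelman and Rossmann \cite{han-ros} and, for projective representations (of which an anticommuting pair is the simplest), Wang \cite{wan}. The lifting of invariants follows the usual intertwining scheme \cite{bra}, \cite{ell}, as it does in \cite{dp2} and \cite{pow}. No result on cycle algebras is assumed. Apart from elementary C*-algebra we use only Glimm's lemma on projections, and this only for the closures.

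Section 2 contains the definitions and the trace argument, and Section 3 describes embeddings by pairs of symmetries. The algebraic classification is proved in Section 4 and the closures are treated in Section 5.

\section{Rigid Inclusions}

By a {\it block space} we mean a finite-dimensional Hilbert space $X=X^1\op X^2\op X^3\op X^4$ with nonzero summands. A {\it block vector} is a vector in one of the summands. The decomposition is recorded by the operators
\[
p=1\op1\op0\op0,\qquad q=1-p,\qquad u=1\op-1\op1\op-1,
\]
for which we use the same letters in every block space. Let $B(X)$ be the algebra of all operators on $X$, let $E(X)=pB(X)p+qB(X)q$, and let $\theta$ be the automorphism $\Ad u$ of $E(X)$. The fixed algebra of $\theta$ is the block diagonal algebra
\[
D(X)=D_1(X)\op D_2(X),\qquad D_1(X)=pD(X),\quad D_2(X)=qD(X).
\]
The {\it 4-cycle algebra} of $X$ is $A(X)=D(X)+pB(X)q$. Its reduced digraph is the square with successive vertices $1,3,2,4$ and edges directed from $\{3,4\}$ to $\{1,2\}$. The symmetry group $G$ of this digraph is generated by the reflections $(12)$ and $(34)$.

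An {\it embedding} $\phi:B(X)\to B(Y)$ is an injective star homomorphism, not necessarily unital. It is {\it rigid} if it is a sum of maps $x\mapsto VxV^*$, where the $V$ are isometries with orthogonal ranges and each satisfies $VX^i\subseteq Y^{\sigma(i)}$, $1\le i\le4$, for some $\sigma\in G$. If $\sigma$ occurs $m_\sigma$ times then the {\it signature} of $\phi$ is $m=\sum m_\sigma\sigma\in\Z_+[G]$. The embedding is {\it generic} if all four $m_\sigma$ are positive.

The group $H_1A(X)$ is the first homology group of the square, and so $K_0A(X)\op H_1A(X)$ is
\[
M=\Z^2\op\Z^2\op\Z .
\]
An element of $G$ permutes the first four coordinates and multiplies the last by its sign. The map $\phi_*=K_0\phi\op H_1\phi$ induced by a rigid embedding is the action of its signature on $M$.

A {\it rigid system} is a chain of algebras $B_k=B(X_k)$, with units $1_k=p_k+q_k$, whose inclusions are rigid. We write $B,E,D,D_1,D_2,A$ for the unions of the corresponding subalgebras, and use bars for their closures in the C*-completion $\bar B$ of $B$. The automorphisms $\theta$ are compatible, and define an automorphism $\theta$ of $\bar E$ with fixed algebra $\bar D$. The generic inclusions of \cite{pow} are, by definition, those conjugate to an inclusion $D_1\op D_2\subseteq B$ for which infinitely many of the embeddings are generic. The index 4 matroid algebra inclusions are those among them for which $D_1$ and $D_2$ are matroid algebras. We shall not need genericity.

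Put
\[
K_0H_1(A)=K_0D_1\op K_0D_2\op H_1A=\varinjlim M,
\]
and let $\mu_k:M\to K_0H_1(A)$ be the canonical map at stage $k$. As $G$ is abelian it acts on the limit. The {\it scale} $\Sigma_0$ consists of the $K_0$ classes of the projections of $D$. The {\it joint scale} is
\[
\Sigma=\{\mu_k\rho_*\omega:\ k\ge1,\ \rho:B(\C^4)\to B_k\text{ rigid}\},
\qquad \omega=((1,0),(1,0),1).
\]
For the moment all these objects depend on the system. Primes will refer to a second rigid system.

\begin{defn}
(i) An {\it isomorphism of invariants} is a group isomorphism $\gamma:K_0H_1(A)\to K_0H_1(A')$ which respects each of the three summands, commutes with $G$, and maps $\Sigma_0$ onto $\Sigma_0'$ and $\Sigma$ onto $\Sigma'$.

(ii) A {\it conjugacy} is a star isomorphism $\Phi:B\to B'$ with $\Phi(D_i)=D_i'$ for $i=1,2$. A conjugacy $\bar B\to\bar B'$ is defined in the same way.

(iii) An embedding $\phi:B(X)\to B(Y)$ is {\it graded} if $\phi(p)\le p$, $\phi(q)\le q$ and $\phi\theta=\theta\phi$ on $E(X)$.
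\end{defn}

Commutation with $G$ is automatic on $H_1$, and on $K_0$ it is the symmetry preservation of \cite{pow}. Rigid embeddings are graded. An isomorphism $A\to A'$ is {\it star extendible} if it is the restriction of a star isomorphism $B\to B'$, and similarly for the closures.

\begin{lma}\label{trace}
A star isomorphism $\Phi:B\to B'$ is a conjugacy if and only if $\Phi(A)=A'$. In this case $\Phi(E)=E'$ and $\Phi\theta=\theta'\Phi$ on $E$. The same is true of the closures.
\end{lma}

\begin{proof}
Let $R=\bigcup p_kB_kq_k$. With products denoting linear spans we have
\[
R=D_1BD_2,\qquad A=D+R,\qquad E=D_1BD_1+D_2BD_2 .
\]
Conversely $D=A\cap A^*$, the ideal $R$ is the largest in $A$ with square zero (since $A/R\cong D$), and $D_1=D\cap RR^*$, $D_2=D\cap R^*R$. The compressions to the four corners defined by $p_k,q_k$ are contractive and compatible with the inclusions, so these descriptions persist for the closures, with closed spans. It remains to consider $\theta$.

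Let $e$ be $p_k$ or $q_k$. The algebra $eBe$ is a unital union of full matrix algebras, so it and its closure have a unique tracial state $\tau$, which is faithful. Both $\theta$ and $\Phi^{-1}\theta'\Phi$ restrict to involutive automorphisms of $eBe$ with fixed algebra $eDe$. Both preserve $\tau$, and so the $-1$ eigenspace of each is the orthogonal complement of $eDe$ for the inner product $\tau(y^*x)$. They therefore agree on $eBe$, and these corners span $E$. In the closed case the same argument applies to the corners $e\bar Be$, whose span is dense in $\bar E$.
\end{proof}

In particular, every restriction $B_k\to B_l'$ of a conjugacy is graded.

\section{Pairs of Symmetries and Factorisations}

A {\it pair} $(s,t)$ will mean two self-adjoint unitaries on a nonzero finite-dimensional Hilbert space $K$. Given a pair, make $X\ot K$ into a block space by means of the operators
\begin{equation}\label{block}
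p\ot1,\qquad q\ot 1,\qquad pu\ot s+qu\ot t.
\end{equation}

\begin{lma}\label{pairs}
(i) The graded embeddings $\phi:B(X)\to B(Y)$ are the maps
\[
\phi(x)=W(x\ot1)W^*,
\]
where $W:X\ot K\to Y$ is a block preserving isometry for some pair $(s,t)$. The pair is determined by $\phi$ up to unitary equivalence.

(ii) If $\phi$ and $\psi$ have pairs $(s,t)$ and $(s',t')$, then $\psi\phi$ has the pair $(s\ot s',t\ot t')$.

(iii) $\phi$ is rigid if and only if $st=ts$, and then $H_1\phi=\Tr(st)$.
\end{lma}

\begin{proof}
(i) Every embedding has the displayed form for an isometry $W$, which is unique up to a unitary on $K$. Suppose that $\phi$ is graded. Then $pW=W(p\ot1)$. Also $u$ commutes with $\phi(1)=WW^*$, so $uW=Wu_0$ for a self-adjoint unitary $u_0$. The equation $\phi\theta=\theta\phi$ says that $(u\ot1)u_0$ commutes with $E(X)\ot1$, and hence has the form $p\ot s+q\ot t$. Thus $u_0$ is as in \eqref{block}, and $s,t$ are self-adjoint unitaries because $u_0$ is one. The converse is immediate.

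(ii) The block spaces $(X\ot K)\ot K'$ and $X\ot(K\ot K')$ are the same.

(iii) Let $\kappa\in K$ be a unit vector with $s\kappa=\epsilon\kappa$ and $t\kappa=\eta\kappa$. The isometry $V=W(\,\cdot\ot\kappa)$ maps blocks into blocks, exchanging the labels $1,2$ when $\epsilon=-1$ and the labels $3,4$ when $\eta=-1$. The sign of this permutation is $\epsilon\eta$. If $s$ and $t$ commute then an orthonormal basis of such vectors shows that $\phi$ is rigid, with $H_1\phi=\Tr(st)$. Conversely the isometries $V$ of a rigid embedding combine to give an isometry $W$ for which $s$ and $t$ are diagonal.
\end{proof}

Let $s_\pm$ and $t_\pm$ be the multiplicities of the eigenvalues $\pm1$ of $s$ and $t$. For an arbitrary graded embedding define the real matrix
\begin{equation}\label{star}
\phi_*=K_0\phi\op[\Tr(st)]
=\begin{bmatrix}s_+&s_-\\ s_-&s_+\end{bmatrix}\op
\begin{bmatrix}t_+&t_-\\ t_-&t_+\end{bmatrix}\op[\Tr(st)].
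\end{equation}
By the lemma this extends the earlier definition, and $(\psi\phi)_*=\psi_*\phi_*$. The next lemma takes the place of Lemmas 3.1 and 3.2 of \cite{pow}. We write $J$ for the $2\times2$ matrix with all entries $1$.

\begin{lma}\label{sign}
If $\phi,\psi$ are graded and $\psi\phi$ is rigid, then their pairs both commute or both anticommute. If the pair of $\phi$ anticommutes, then $\phi$ has even multiplicity $2n$ and $\phi_*=nJ\op nJ\op0$.
\end{lma}

\begin{proof}
Since $s\ot s'$ and $t\ot t'$ commute, $(st)^2\ot(s't')^2=1$. Hence $(st)^2=\lambda$ and $(s't')^2=\lambda^{-1}$ for a scalar $\lambda$. Squaring $sts=\lambda t$ gives $\lambda=\pm1$. If $\lambda=-1$ then each of $s$, $t$, $st$ is conjugate to its negative and so has trace zero.
\end{proof}

The second alternative is realised by two Pauli matrices, and it is the source of the irregular isomorphisms found in \cite{dp1}. We also need the familiar existence and uniqueness properties of rigid embeddings \cite{pow-book}, \cite{dp2}.

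\begin{lma}\label{eu}
(i) A nonzero element $m$ of $\Z_+[G]$ is the signature of a rigid embedding $B(X)\to B(Y)$ if and only if $m[1_X]\le[1_Y]$ in $\Z^4$.

(ii) Rigid embeddings $\phi,\psi:B(X)\to B(Y)$ with $\phi_*=\psi_*$ are conjugate by a unitary in $D(Y)$.
\end{lma}

\begin{proof}
For the commuting pair with multiplicities $m$, the vector $m[1_X]$ lists the dimensions of the blocks of $X\ot K$. This gives (i). For (ii), the matrix \eqref{star} determines the traces of $1,s,t,st$, and hence the dimensions $\frac14\Tr((1\pm s)(1\pm t))$ of the four joint eigenspaces. So $\phi$ and $\psi$ can be represented with the same pair, and two block preserving isometries $X\ot K\to Y$ differ by a unitary in $D(Y)$.
\end{proof}

\section{The $K_0H_1$ Classification}

An {\it intertwining} of two systems is a sequence of embeddings
\begin{equation}\label{inter}
B_{k_1}\xrightarrow{\ \phi_1\ }B'_{l_1}\xrightarrow{\ \phi_2\ }B_{k_2}
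\xrightarrow{\ \phi_3\ }B'_{l_2}\longrightarrow\cdots,
\end{equation}
with strictly increasing indices $k_j$ and $l_j$, in which each $\phi_{j+1}\phi_j$ is the given inclusion. A graded intertwining defines a conjugacy, and by Lemma \ref{trace} every conjugacy $\Phi:B\to B'$ arises in this way.

By Lemma \ref{sign} the pairs of a graded intertwining all commute or all anticommute. In either case the matrices $(\phi_j)_*$ are integral, and so they induce an isomorphism
\[
\Phi_*=K_0\Phi\op H_1\Phi:K_0H_1(A)\to K_0H_1(A').
\]
Since \eqref{star} respects composition, $\Phi_*$ does not depend on the choice of indices. In the commuting case the intertwining is rigid and $H_1\Phi$ is the usual induced map. In the anticommuting case both homology groups are zero and both systems have infinitely many embeddings of even multiplicity. This already gives the invariance of $H_1$ and the automatic regularity theorem \cite[Theorems 3.3 and 4.1]{pow}.

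\begin{thm}\label{main}
Let $A,A'$ be the algebraic limits of rigid systems of 4-cycle algebras. The following are equivalent for a map $\gamma:K_0H_1(A)\to K_0H_1(A')$.

(i) $\gamma=\Phi_*$ for a star extendible isomorphism $\Phi:A\to A'$.

(ii) $\gamma$ is induced by a rigid intertwining.

(iii) $\gamma$ is an isomorphism of invariants.
\end{thm}

\begin{proof}
It is clear that (ii) implies (i). It also implies (iii), since rigid embeddings are closed under composition and their induced maps respect the summands, the action of $G$ and the classes of projections.

Assume (i) and choose a graded intertwining \eqref{inter} for $\Phi$. If its pairs commute then (ii) holds. Otherwise, as in \cite[Theorem 4.2]{pow}, we replace the embeddings. After composing them in consecutive groups of three we may assume that each $\phi_j$ has an anticommuting pair and a multiplicity of the form $4n_j$. Then
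\[
(\phi_j)_*=2n_jJ\op2n_jJ\op0,
\]
which is the action of $m_j=n_j\sum_{\sigma\in G}\sigma$. Since $m_j[1]=[\phi_j(1)]$, Lemma \ref{eu}(i) provides a rigid embedding $\psi_j$ between the same algebras with $(\psi_j)_*=(\phi_j)_*$. By Lemma \ref{eu}(ii) we can conjugate $\psi_2,\psi_3,\dots$ in turn so that each $\psi_{j+1}\psi_j$ is the given inclusion. This gives (ii).

Assume (iii) and fix $k$. Since $\mu_k\omega\in\Sigma$, there are an index $l$ and a signature $m$ with $\gamma\mu_k\omega=\mu_l'm\omega$. The homomorphisms $\gamma\mu_k$ and $\mu_l'm$ respect the summands, so they agree on the three components of $\omega$. They commute with $G$, and the translates of these components generate $M$. Hence
\[
\gamma\mu_k=\mu_l'm .
\]
In particular $\mu_l'm[1_k]\in\Sigma_0'$. Increasing $l$, and multiplying $m$ by the signature of the inclusion, we may therefore assume that $m[1_k]\le[1_l']$. Lemma \ref{eu}(i) now gives a rigid embedding $\phi:B_k\to B_l'$ with $\mu_l'\phi_*=\gamma\mu_k$.

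In the same way there is a rigid embedding $\psi:B_l'\to B_n$, with $n>k$, such that $\mu_n\psi_*=\gamma^{-1}\mu_l'$. Thus $\mu_n(\psi\phi)_*=\mu_k$. As $M$ is finitely generated we may increase $n$ so that $(\psi\phi)_*$ is the map induced by the inclusion $B_k\to B_n$. By Lemma \ref{eu}(ii) we may conjugate $\psi$ so that $\psi\phi$ is this inclusion. Repeating this step, with $\gamma$ and $\gamma^{-1}$ alternately, gives (ii).
\end{proof}

Together with Lemma \ref{trace} this yields the classification of positions.

\begin{thm}\label{positions}
Let $D_1\op D_2\subseteq B$ and $D_1'\op D_2'\subseteq B'$ be generic ordered inclusions of matroid algebras or of 2-symmetric algebras, or more generally the ordered inclusions of any two rigid systems. They are conjugate if and only if their invariants are isomorphic, and every isomorphism of invariants is induced by a conjugacy.
\end{thm}

As observed in \cite{pow}, the symmetries may be omitted from the invariant for unital equidimensional systems. These are the systems with unital embeddings in which the four blocks of each $X_k$ have equal dimension.

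\begin{prop}\label{unital}
For unital equidimensional systems, a group isomorphism $\gamma$ which respects the three summands and the two scales commutes with $G$.
\end{prop}

\begin{proof}
Since $[1]$ is the largest element of $\Sigma_0$, the map $\gamma$ preserves $[p]$ and $[q]$. Let $\tau_i:K_0D_i\to\mathbb Q$ be given by the trace of $B$, normalised so that $\tau_1[p]=\tau_2[q]=1$. At each stage the $K_0$ components of the four translates of $\omega$ generate the group of vectors in $\Z^2\op\Z^2$ whose two halves have equal sums. So the $K_0$ components of the elements of $\Sigma$ generate the group $L=\{(x,y):\tau_1x=\tau_2y\}$. Thus $\gamma$ preserves $\ker\tau_i=L\cap K_0D_i$, and hence $\tau_i$. Finally, in the rational spans of these torsion free groups,
\[
(12)x=2\tau_1(x)[p]-x,\qquad (34)y=2\tau_2(y)[q]-y
\]
for $x\in K_0D_1$ and $y\in K_0D_2$.
\end{proof}

\begin{remark}
The unital case of \cite[Theorems 5.2 and 6.8]{pow} has to be read with the equidimensionality assumed in the discussion preceding Theorem 5.2 there. To see this take the two unital systems with constant signature $(3+(12))(1+(34))$ and initial block dimensions $(2,2,1,1)$ and $(3,1,1,1)$. In both, $H_1=0$, $K_0D_2=\Z[\frac12]$ and $K_0D_1=\Z[\frac12]^2$, where the vector $(x_1,x_2)$ at stage $k+1$ has coordinates $(a,b)=((x_1+x_2)/8^k,(x_1-x_2)/4^k)$. The nonzero positive elements of $K_0D_1$ are those with $a>0$, and $\Sigma=\{((a,b),a):0<a\le1\}$. The class $[p]$ is $(4,0)$ in the first system and $(4,2)$ in the second. So the shear $(a,b)\mapsto(a,b+a/2)$ preserves both scales. But $[p]$ is fixed by $G$ only in the first system, and the positions are not conjugate.
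\end{remark}

\section{Operator Algebras}

We now show that conjugacy of the closures implies conjugacy of the algebraic limits.

For $m\ge n$ write the inclusion $B_n\to B_m$ as in Lemma \ref{pairs} and set
\[
P_n(x)=(\mathrm{id}\ot\mathrm{tr})(W^*xW),\qquad x\in B_m,
\]
where $\mathrm{tr}$ is the normalised trace on the multiplicity space. This does not depend on $m$, and it extends to a positive contractive $B_n$-bimodule projection $P_n:\bar B\to B_n$, with $P_nx\to x$ for all $x$. By \eqref{block}, $P_n$ maps $\bar E$ into $E(X_n)$ and commutes with $\theta$. Let $x^{(n)}$ be the partial isometry in the polar decomposition of the matrix $P_nx$. We shall use two properties.
\medskip

(P1) The operation $x\mapsto x^{(n)}$ commutes with the adjoint, with $\theta$, and with multiplication on either side by a unitary of $B_n$.
\smallskip

(P2) If $x$ is a partial isometry whose initial and final projections lie in $B$, then $x^{(n)}$ has the same initial and final projections for large $n$, and $x^{(n)}\to x$.
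\medskip

\noindent
The first follows from the uniqueness of polar decomposition. The second holds because $|P_nx|$ and $|P_nx^*|$ eventually lie in the corners of $x^*x$ and $xx^*$, and converge to their units.

Let $v\in\bar B$ be a nonzero partial isometry with $vv^*=f\in\bar D_1$ and $v^*v=g\in\bar D_2$. The corner $f\bar Bf$ carries two involutive automorphisms, namely $\theta$ and
\[
\theta_v(y)=v\,\theta(v^*yv)\,v^*.
\]
Call $v$ {\it admissible} if they commute. By Lemma \ref{trace} conjugacies preserve admissibility.

Suppose that $w=\sum_j\xi_j\zeta_j^*\in B_l$, where $\{\xi_j\}\subseteq pX_l$ and $\{\zeta_j\}\subseteq qX_l$ are orthonormal families of block vectors. Then $w$ is admissible. Indeed on $fB_lf$, where $f=ww^*$, the two automorphisms are implemented by $fu$ and $wuw^*$, which are diagonal in the basis $\{\xi_j\}$, and by rigidity $w$ has the same form in every later algebra $B_n$.

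The proof of the next lemma uses the standard averaging device which shows that nearby cocycles of a finite group are cohomologous. For general perturbation results of this kind see Phillips \cite{phi}.

\begin{lma}\label{one}
If $v$ is admissible, with $f=vv^*\in D_1$ and $g=v^*v\in D_2$, then $avb^*\in B$ for some unitaries $a\in f\bar Df$ and $b\in g\bar Dg$.
\end{lma}

\begin{proof}
By (P2), $f$ and $g$ have the same rank in some $B_l$. So there is a partial isometry $w\in B_l$ of the form above with $ww^*=f$ and $w^*w=g$. We work in $N=f\bar Bf$, which is a UHF algebra or a matrix algebra and so has trivial centre. Put
\[
\beta=\theta_w,\qquad x=vw^*,\qquad c=x\beta(x)^*.
\]
Then $x$ and $c$ are unitary in $N$, $\beta(c)=c^*$, and $\theta_v=\Ad c\circ\beta$. Since $\theta$ commutes with both $\theta_v$ and $\beta$, we have $\Ad\theta(c)=\Ad c$. Hence $\theta(c)=\lambda c$ for a scalar $\lambda$, and $\lambda=\pm1$ because $\theta^2$ is the identity.

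For $n\ge l$ the map $P_n$ commutes with $\beta$ on $N$, and therefore so does $y\mapsto y^{(n)}$. Thus for large $n$ the element $c_0=c^{(n)}$ is a unitary of $N$, lying in $B$, with
\[
\theta(c_0)=\lambda c_0,\qquad\beta(c_0)=c_0^*,\qquad\|c-c_0\|<2.
\]
The element $h=f+c_0c^*$ is invertible in $N$, is fixed by $\theta$, and satisfies $hc=c+c_0=c_0\beta(h)$. So its unitary part $a$ lies in $f\bar Df$ and satisfies $ac=c_0\beta(a)$. It follows that
\[
c_0\beta(ax)=ac\beta(x)=ax .
\]
For large $m$ the element $y=(ax)^{(m)}\in B$ is a unitary of $N$ which satisfies the same equation $c_0\beta(y)=y$. Hence $y^*ax$ is fixed by $\beta$, which means that the unitary $b=w^*y^*axw$ of $g\bar Bg$ is fixed by $\theta$. Finally $avb^*=yw\in B$.
\end{proof}

Recall Glimm's lemma in the following form (\cite{gli}, \cite[Section III.3]{dav}). If $C$ is an increasing union of finite-dimensional C*-algebras, then any finite family of orthogonal projections in $\bar C$ can be conjugated into $C$ by a single unitary of the unitisation $\bar C^+$.

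\begin{lma}\label{local}
If $\Phi:\bar B\to\bar B'$ is a conjugacy, then for each $k$ there is a unitary $z\in(\bar D')^+$ with $z\Phi(B_k)z^*\subseteq B'$.
\end{lma}

\begin{proof}
Choose an orthonormal basis of block vectors for $X_k$, with the first vector in $pX_k$ and the second in $qX_k$. Let $v_{ij}$ be the images under $\Phi$ of the associated matrix units. By Glimm's lemma we may assume that every $v_{ii}$ lies in $D'$. Since $v_{12}$ is admissible, Lemma \ref{one} gives unitaries $z_i\in v_{ii}\bar D'v_{ii}$, $i=1,2$, with $z_1v_{12}z_2^*\in B'$.

For $j>2$ choose $i\in\{1,2\}$ so that $v_{ij}\in\bar E'$, and put $x=z_iv_{ij}$. By Lemma \ref{trace}, $\theta'(x)=\pm x$. For large $n$ the element $y=x^{(n)}\in B'$ has the same sign under $\theta'$, and the same initial and final projections. Thus $z_j=y^*x$ is a unitary of $v_{jj}\bar D'v_{jj}$, and $z_iv_{ij}z_j^*=y$. The matrix units considered generate $\Phi(B_k)$ as a star algebra, so we may take $z=\sum_{j\ge1}z_j+(1-\Phi(1_k))$.
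\end{proof}

Two systems are {\it regularly isomorphic} if they have an intertwining whose maps restrict to direct sums of multiplicity one embeddings of the 4-cycle algebras. A rigid intertwining has this property.

\begin{thm}\label{closed}
The following are equivalent for any two rigid systems of 4-cycle algebras.

(i) The positions $\bar D_1\op\bar D_2\subseteq\bar B$ and $\bar D_1'\op\bar D_2'\subseteq\bar B'$ are conjugate.

(ii) The operator algebras $\bar A$ and $\bar A'$ are star extendibly isomorphic.

(iii) The systems are regularly isomorphic.

(iv) The invariants are isomorphic.
\end{thm}

\begin{proof}
Theorem \ref{main} shows that (iv) implies (iii), which plainly implies (ii), and (ii) is equivalent to (i) by Lemma \ref{trace}. So let $\Phi:\bar B\to\bar B'$ be a conjugacy. By Theorem \ref{positions} it suffices to construct a graded intertwining.

Call an embedding $\phi:B_k\to B_l'$ a {\it model} of $\Phi$ if it is the restriction of $\Ad z\circ\Phi$ for some unitary $z\in(\bar D')^+$. Models are graded, and by Lemma \ref{local} they exist for every $k$. Given a model $\phi$ of $\Phi$, choose a model $\psi:B_l'\to B_m$ of $\Phi^{-1}$. Then $\psi\phi$ is the restriction of $\Ad z$ for some unitary $z\in\bar D^+$. The partial isometry $x=z1_k\in\bar D$ has initial projection $1_k$ and final projection $\psi\phi(1_k)$, and
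\[
xb=\psi\phi(b)x\qquad(b\in B_k).
\]
For large $n$ the same is true of $x^{(n)}\in D(X_n)$, by (P2) and by (P1) applied to unitary $b$. Extend $x^{(n)}$ to a unitary $y$ of $D(X_n)$. Then $\Ad y^*\circ\psi:B_l'\to B_n$ is a model of $\Phi^{-1}$ whose composition with $\phi$ is the given inclusion. Repeating this step, with $\Phi$ and $\Phi^{-1}$ alternately, produces the intertwining.
\end{proof}

For odd generic systems Theorem \ref{closed} and Proposition \ref{unital} give Theorems 6.7 and 6.8 of \cite{pow}. The even systems include all those of matroid type, and so the classification of generic index 4 positions holds for matroid C*-algebras too.

\end{document}
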